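\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Strong disorder for directed polymers\\ driven by an arbitrary Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider directed polymers in an i.i.d.\ random environment, the reference
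process being any Markov chain on a countable set. At every length, we bound
the free energy from both sides by a functional of the collisions of two copies
of the chain. In a Gaussian environment both constants in these bounds are
optimal. We deduce necessary and sufficient conditions for the normalized
partition function to vanish at all temperatures, and for it to vanish
exponentially fast at all temperatures. The conditions do not depend on the law
of the environment. Exponential decay holds, for instance, for every chain on
$\Z$ with bounded jumps and for the simple random walk on every graph of
uniformly quadratic growth.
\end{abstract}

\section{Introduction}

A directed polymer is a random path whose law is tilted by the values it
collects in a random space-time field. Our setting is the following.
\begin{itemize}
\item The reference process $(S_n)$ is a Markov chain on a countable set
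$\Sigma$, with transition matrix $\Pi$, started at $x_0$. Its law is $\PP$, and
$\Omega_n$ is the set of paths $(\ga_1,\dots,\ga_n)$ of positive probability.
Neither irreducibility nor recurrence is assumed.
\item The environment $(g(i,x),\,i\ge1,\,x\in\Sigma)$, with law $\bP$, consists
of independent copies of a real variable $g$ of variance $\sigma^2>0$. For some
$\be_0\in(0,\infty]$,
\begin{equation}\label{eq:mom}
\la(\be):=\log\bE\, e^{\be g}<\infty\qquad(|\be|<\be_0).
\end{equation}
\item For $0<\be<\be_0$, the Hamiltonian, the normalized partition function and
the free energy at length $n$ are
\[
H_n(S)=\sum_{i=1}^n g(i,S_i),\qquad
Z_n(\be)=\EE\, e^{\be H_n(S)-n\la(\be)},\qquad
p_n(\be)=\frac1n\,\bE\log Z_n(\be).
\]
\item The overlap of two paths is $L_n(S^1,S^2)=\sum_{i=1}^n\one_{(S^1_i=S^2_i)}$,
for $n\le\infty$.
\end{itemize}

The positive martingale $Z_n(\be)$ has an almost sure limit $Z_\infty(\be)$.
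Changing finitely many $g(i,x)$ changes $\log Z_n$ by an amount bounded in $n$,
so $\{Z_\infty=0\}$ has probability $0$ or $1$. These two cases are called
\emph{weak} and \emph{strong disorder}. Disorder is \emph{very strong} if
$\limsup p_n(\be)<0$. By Lemma~\ref{L:conc} below, this means that $Z_n(\be)$
almost surely decays exponentially.

Here is what is known about chains for which disorder is strong, or very strong,
at every temperature.
\begin{itemize}
\item Carmona, Guerra, Hu and Mejane \cite{CGHM} proved very strong disorder for
all $\be$ when $g$ is infinitely divisible, the chain is irreducible, and the
return time $\tau$ to $x_0$ satisfies
\begin{equation}\label{eq:em}\tag{EM}
\EE\, e^{s\tau}<\infty\quad\text{for some }s>0.
\end{equation}
They also showed that $p_n(\be)$ converges for small $\be$ and is monotone in
$\be$. Monotonicity for general environments is due to Comets and Yoshida
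\cite{CY}.
\item For the simple random walk on $\Z$ and $\Z^2$, disorder is always very
strong \cite{CV,Lac}. For a general random walk on $\Z^d$, Junk and Lacoin
\cite{JL} proved that it is always strong if and only if $S^1-S^2$ is recurrent.
It is then always very strong if the steps satisfy a power tail bound.
\item Cosco, Seroussi and Zeitouni \cite{CSZ} studied locally finite chains.
They showed that positive recurrence implies strong disorder but not very strong
disorder, and that weak disorder may occur although $Z_n(\be)$ is unbounded in
$L^2$ for every $\be>0$. They obtained very strong disorder from heat kernel
bounds in spectral dimension less than $2$; see also \cite{KKN}.
\item On supercritical percolation clusters of $\Z^d$, disorder is always strong
\cite{Nit}, but for $d\ge3$ it is not always very strong \cite{CN}.
\end{itemize}

We give necessary and sufficient conditions valid for all chains. For $t\ge0$, put
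\begin{equation}\label{eq:Phi}
\Phi_n(t)=\inf_h\ \log
\frac{\EE^{\otimes2}\big[h(S^1)h(S^2)\,e^{tL_n(S^1,S^2)}\big]}
{\big(\EE\, h(S)^{2/3}\big)^3},
\end{equation}
where $h$ ranges over the nonzero bounded functions $\Omega_n\to[0,\infty)$.
Thus $e^{-\Phi_n(t)}$ is a kind of capacity for the kernel $e^{tL_n}$. The
function $\Phi_n$ is nondecreasing, satisfies $0\le\Phi_n(t)\le tn$, and does not
involve the environment.

\begin{theorem}\label{T:main}
Consider any Markov chain on a countable set, and any non-degenerate environment
satisfying \eqref{eq:mom}.
\begin{itemize}
\item[(a)] There are $t_\pm(\be)\in(0,\infty)$, depending only on $\be$ and on the
law of $g$, such that for all $n\ge1$
\[
\Phi_n(t_-(\be))\le -n\,p_n(\be)\le\Phi_n(t_+(\be)).
\]
The lower bound holds for all $\be\in(0,\be_0)$, and the upper bound when in
addition $\la(2\be)<\infty$. As $\be\to0$,
$t_-(\be)=\sigma^2\be^2/4+O(\be^3)$ and $t_+(\be)=\sigma^2\be^2+O(\be^3)$.
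If $g$ is standard Gaussian, then for every $\be>0$
\[
\Phi_n(\be^2/4)\le -n\,p_n(\be)\le\Phi_n(\be^2),
\]
and neither $\be^2/4$ nor $\be^2$ can be improved, even for finite irreducible
chains.

\item[(b)] The following are equivalent:
\begin{itemize}
\item[(b1)] very strong disorder holds for all $\be\in(0,\be_0)$;
\item[(b2)] $\liminf_n\Phi_n(t)/n>0$ for all $t>0$;
\item[(b3)] for each $t>0$ there is $c>0$ such that, for all large $n$, every
$A\subset\Omega_n$ with $\PP(A)\ge e^{-cn}$ satisfies
$\EE^{\otimes2}[e^{tL_n}\mid A\times A]\ge e^{cn}$.
\end{itemize}

\item[(c)] The following are equivalent:
\begin{itemize}
\item[(c1)] strong disorder holds for all $\be\in(0,\be_0)$;
\item[(c2)] $\Phi_n(t)\to\infty$ for all $t>0$;
\item[(c3)] $\EE^{\otimes2}[e^{tL_\infty}\mid A\times A]=\infty$ for all $t>0$
and all events $A$ with $\PP(A)>0$.
\end{itemize}
\end{itemize}
\end{theorem}

In words, the only obstruction is a large enough set of paths on which the second
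moment method works. The failure of (c3) is a form of the exponential
intersection tail property of Benjamini, Pemantle and Peres \cite{BPP}.

The criteria can be checked directly on the transition matrix. Let
\[
V(k)=\sup_{x}\Big(\sum_y\sqrt{\Pi^k(x,y)}\Big)^2\in[1,\infty],
\]
the effective number of states reached in $k$ steps.

\begin{corollary}\label{C:main}
Very strong disorder holds for all $\be\in(0,\be_0)$ in each of these cases:
\begin{itemize}
\item[(i)] the chain satisfies \eqref{eq:em};
\item[(ii)] $\sum_{k\ge1}1/V(k)=\infty$;
\item[(iii)] $\Sigma\subset\Z$ and the jumps are bounded;
\item[(iv)] $S$ is the simple random walk on a graph whose balls satisfy
$|B(x,R)|\le CR^2$ for all $x$ and $R\ge1$, for example any connected subgraph of
$\Z^2$.
\end{itemize}
Strong disorder holds for all $\be\in(0,\be_0)$ if $L_\infty=\infty$ almost surely.
\end{corollary}

Case (i) is the exponential decay of \cite{CGHM} without infinite divisibility.
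Case (ii) covers spectral dimension $2$, which was left untreated in \cite{CSZ}
(Remark~\ref{R:rates}). The last assertion contains the strong disorder theorems
of \cite{CSZ} for positive recurrent chains and of \cite{JL} for random walks.
We also extend the range in which the free energy of \cite{CGHM} exists
(Proposition~\ref{P:limit}). We do not compute critical temperatures when a phase
transition occurs; see Remark~\ref{R:crit} for what the method gives there.

The main step is a converse to the second moment method in a Gaussian environment.
It views $Z_n$ as the likelihood ratio for a path hidden in noise. This is the
size-biasing used by Birkner \cite{Bir}, and it is close in spirit to Zadik's
Bayesian proof of the majorizing measure theorem \cite{Zad}. Liu \cite{Liu} and
Chu and Raginsky \cite{CR} have two-sided bounds for related unnormalized Gaussian
free energies. Their bounds hold up to multiplicative constants, so they do not
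detect the gap between quenched and annealed values that $p_n$ measures.

\medskip
The plan is the following.
\begin{itemize}
\item Section~\ref{S:comp} reduces general environments to the Gaussian one.
\item Sections~\ref{S:gauss} and~\ref{S:exp} treat the Gaussian case, at finite and
infinite length.
\item Section~\ref{S:cap} estimates $\Phi_n$, and Section~\ref{S:ret} examines the
role of \eqref{eq:em}.
\item Section~\ref{S:proof} proves Theorem~\ref{T:main} and Corollary~\ref{C:main}.
\end{itemize}
Sections~\ref{S:comp} to~\ref{S:exp} do not use the Markov property, and their
results hold for any law on paths.

\section{Comparison of environments}\label{S:comp}

Let $Z_n^G(b)$ be the normalized partition function of the same chain in a standard
Gaussian environment, at inverse temperature $b$.

\begin{proposition}\label{P:comp}
For $\be\in(0,\be_0)$ there is $b_-(\be)>0$, and if $\la(2\be)<\infty$ there is
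$b_+(\be)<\infty$, such that for all $n$
\[
\bE\log Z_n^G(b_+)\le\bE\log Z_n(\be)\le\bE\log Z_n^G(b_-),\qquad
\bE\sqrt{Z_n(\be)}\le\bE\sqrt{Z_n^G(b_-)}.
\]
These numbers do not depend on the chain, and $b_\pm(\be)=\sigma\be+O(\be^2)$ as
$\be\to0$.
\end{proposition}

\begin{proof}
We use Lindeberg's replacement method. Let $W>0$ have mean one and integrable
logarithm, and put $Z^W=\EE\prod_{i\le n}W(i,S_i)$, where the $W(i,x)$ are
independent copies of $W$. For $\varphi=\log$ or $\varphi=\sqrt{\cdot}$, set
\[
\psi_W(a)=\varphi(1)-\bE\,\varphi\big(1+a(W-1)\big),\qquad 0\le a\le1 .
\]
We claim that
\begin{equation}\label{eq:repl}
\psi_W\le\psi_{W'}\text{ on }[0,1]\quad\Longrightarrow\quad
\bE\,\varphi(Z^W)\ge\bE\,\varphi(Z^{W'}).
\end{equation}
By monotone convergence we may restrict both partition functions to a finite set
of paths. As a function of the weight $w$ at one site, the partition function is
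$Z_0(1+a(w-1))$, where $Z_0>0$ and $a\in[0,1]$ depend only on the other weights.
Replacing $W$ by $W'$ at one site after another gives \eqref{eq:repl}.

For $x$ between $1$ and $W$, the ratio $\varphi''(x)/\varphi''(1)$ lies between
$(1\vee W)^{-2}$ and $(1\wedge W)^{-2}$. Taylor's formula therefore gives
\[
\tfrac12|\varphi''(1)|\,a^2\,v_-(W)\le\psi_W(a)\le\tfrac12|\varphi''(1)|\,a^2\,v_+(W),
\qquad v_\pm(W):=\bE\big(1-e^{\pm|\log W|}\big)^2 .
\]
Take $W_\be=e^{\be g-\la(\be)}$ and $U_b=e^{b\xi-b^2/2}$, with $\xi$ standard
Gaussian. Since $|(1-e^{\pm|x|})^2-x^2|\le C|x|^3e^{2|x|}$, we have
\[
v_\pm(W_\be)=\sigma^2\be^2+O(\be^3),\qquad v_\pm(U_b)=b^2+O(b^3).
\]
As $v_-(W_\be)>0$, we can always choose $b_->0$ with $v_+(U_{b_-})\le v_-(W_\be)$.
For small $\be$ we can also choose $b_+$ with $v_+(W_\be)\le v_-(U_{b_+})$, and both
can be taken equal to $\sigma\be+O(\be^2)$.

It remains to find $b_+$ for an arbitrary $\be$ with $\la(2\be)<\infty$. Let
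$\varphi=\log$. If $W\in L^2$, dominated convergence shows that
$\chi_W(a)=\psi_W(a)/a^2$ extends continuously to $[0,1]$, with
$\chi_W(0)=\operatorname{Var}(W)/2$. By the conditional Jensen inequality,
$\chi_{U_b}(a)$ increases with $b$. Its limit as $b\to\infty$ is infinite for
$a\in\{0,1\}$ and equals $-a^{-2}\log(1-a)$ otherwise. In all cases it exceeds
$\chi_{W_\be}(a)$. The increasing open sets $\{\chi_{U_b}>\chi_{W_\be}\}$ thus cover
$[0,1]$, and by compactness one of them equals $[0,1]$.
\end{proof}

We shall also use a standard martingale estimate (compare \cite{CSY}).

\begin{lemma}[Concentration]\label{L:conc}
We have $\bE|\log Z_n-\bE\log Z_n|^4\le Cn^2$, where $C$ depends only on $\be$ and
on the law of $g$. Hence $n^{-1}\log Z_n-p_n\to0$ almost surely and in $L^1$.
\end{lemma}

\begin{proof}
Let $Z^{(i)}$ be $Z_n$ with the weights at time $i$ replaced by $1$. Then
$Z_n/Z^{(i)}$ is a convex combination of those weights, with coefficients
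independent of them. By Jensen's inequality,
$\bE(Z_n/Z^{(i)})^{\pm1}\le e^{\la(\be)+\la(-\be)}$. Let $\bE_i$ denote conditional
expectation given the environment up to time $i$. The martingale differences
\[
(\bE_i-\bE_{i-1})\log Z_n=(\bE_i-\bE_{i-1})\log(Z_n/Z^{(i)})
\]
are then bounded in $L^4$. Burkholder's inequality and the Borel--Cantelli lemma
conclude the proof.
\end{proof}

\section{Entropy estimates in a Gaussian environment}\label{S:gauss}

In this section and the next, $g$ is standard Gaussian.

\begin{theorem}\label{T:gauss}
For all $n\ge1$, $\be>0$ and $\theta\in[\frac12,1)$,
\[
\frac{1-\theta}{\theta}\,\Phi_n\Big(\frac{\theta\be^2}2\Big)\le-n\,p_n(\be)\le\Phi_n(\be^2).
\]
\end{theorem}

It is enough to treat a law $P$ carried by a finite set $T$ of paths. Indeed, let
finite sets $T_j$ increase to $\Omega_n$, and replace $\PP$ by $\PP(\cdot\mid T_j)$.
The functional \eqref{eq:Phi} becomes $\log\PP(T_j)$ plus the infimum in
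\eqref{eq:Phi} over functions supported in $T_j$. By monotone convergence, this
tends to $\Phi_n(t)$, and the free energy tends to $p_n(\be)$.

All measures on $T$ below have full support, and $Q,Q',R$ denote probability
measures. We write $D(Q|m)=\sum_\ga Q(\ga)\log(Q(\ga)/m(\ga))$, use the same
notation for relative entropy on $\R^N$, and recall that
\begin{equation}\label{eq:gibbs}
\sup_Q\{Q(f)-D(Q|m)\}=\log m(e^f).
\end{equation}
Define
\[
\Psi_t(Q)=\inf_R\big\{2D(Q|R)+\log R^{\otimes2}(e^{tL_n})\big\}.
\]
If $R=hP/P(h)$, then
\[
D(Q|P)+2D(Q|R)+\log R^{\otimes2}(e^{tL_n})
=3D(Q|P)-2Q(\log h)+\log P^{\otimes2}\big((h\otimes h)\,e^{tL_n}\big).
\]
Minimizing over $Q$ with \eqref{eq:gibbs}, and then over $h>0$, gives
\begin{equation}\label{eq:var}
\Phi_n(t)=\inf_Q\{D(Q|P)+\Psi_t(Q)\}.
\end{equation}

Let $G\in\R^N$ be the environment at the $N$ space-time sites visited by $T$. Let
$v_\ga\in\R^N$ be $\be$ times the indicator of the graph of $\ga$, so that
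$v_\ga\cdot v_{\ga'}=\be^2L_n(\ga,\ga')$. For a measure $m$ on $T$, set
\[
Z_m(y)=\sum_\ga m(\ga)\,e^{v_\ga\cdot y-|v_\ga|^2/2},\qquad
u_m(\ga)=\bE\log Z_m(G+v_\ga).
\]
Then $F:=-np_n(\be)=-\bE\log Z_P(G)$. If $S$ has law $Q$ and is independent of $G$,
the law of $G+v_S$ has density $Z_Q$ with respect to that of $G$. Its relative
entropy is
\[
K_\be(Q):=\bE[Z_Q(G)\log Z_Q(G)]=Q(u_Q).
\]
The log-sum inequality gives $\bE[Z_Q\log(Z_Q/Z_R)]\le D(Q|R)$, that is,
\begin{equation}\label{eq:dp}
K_\be(Q)\le D(Q|R)+Q(u_R).
\end{equation}

We need three lemmas. For $m=Q$, the first follows from the convexity of
$s\mapsto s^{-1}\log\bE Z_Q^s$, for which see Chen \cite{Chen} and the references
there. We need it for all $m$, and prove it with F\"ollmer's drift (see \cite{Leh}).

\begin{lemma}\label{L:drift}
For all $m$ and $Q$, we have $\bE\log Z_m(G)\ge-D(Q|m)-K_\be(Q)$.
\end{lemma}

\begin{proof}
Let $S$ have law $Q$, let $B$ be an independent Brownian motion in $\R^N$, and put
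$Y_s=sv_S+B_s$. By Bayes' formula, the law of $S$ given $(Y_r)_{r\le s}$ is
\[
\pi_s(\ga)=M_s^{-1}\,Q(\ga)\,e^{v_\ga\cdot Y_s-s|v_\ga|^2/2},
\]
where $M_s$ is the normalizing factor. Put $a_s=\sum_\ga\pi_s(\ga)v_\ga$, a bounded
process. Then $\widetilde B_s=Y_s-\int_0^sa_r\,dr$ is a martingale in the filtration
of $Y$, and it is a Brownian motion by L\'evy's characterization. It\^o's formula
gives
\[
d\log M_s=a_s\cdot d\widetilde B_s+\tfrac12|a_s|^2ds.
\]
Since $M_0=1$ and $M_1=Z_Q(Y_1)$, we obtain
\[
K_\be(Q)=\bE\log M_1=\frac12\int_0^1\bE|a_s|^2ds
=\frac12\int_0^1\bE[v_S\cdot a_s]\,ds
=\frac12\,\bE\big[v_S\cdot(Y_1-\widetilde B_1)\big].
\]
Now write
\[
Z_m(\widetilde B_1)=M_1\sum_\ga\pi_1(\ga)\,\frac{m(\ga)}{Q(\ga)}\,
e^{-v_\ga\cdot(Y_1-\widetilde B_1)}.
\]
Take logarithms, apply Jensen's inequality to $\pi_1$, and take expectations. As
$Y_1-\widetilde B_1$ is a function of $(Y_r)_{r\le1}$, the result is
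\[
\bE\log Z_m(\widetilde B_1)\ge K_\be(Q)-D(Q|m)-2K_\be(Q).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:K}
For all $Q$, we have $\Psi_{\be^2/2}(Q)\le K_\be(Q)\le\Psi_{\be^2}(Q)$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $u_R(\ga)\le\log R(e^{\be^2L_n(\ga,\cdot)})$. By
\eqref{eq:gibbs},
\[
Q(u_R)\le D(Q|R)+\log R^{\otimes2}(e^{\be^2L_n}),
\]
and \eqref{eq:dp} yields the upper bound.

For the lower bound, fix $\ga$ and let $m=e^{\be^2L_n(\ga,\cdot)}Q$, so that
$Z_Q(G+v_\ga)=Z_m(G)$. For every $Q'$, Lemma~\ref{L:drift} and \eqref{eq:dp} give
\[
u_Q(\ga)\ge-D(Q'|m)-K_\be(Q')\ge Q'\big(\be^2L_n(\ga,\cdot)-u_Q\big)-2D(Q'|Q).
\]
Maximize over $Q'$ using \eqref{eq:gibbs}. With $h=e^{-u_Q/2}$, the outcome is
\[
h(\ga)\sum_{\ga'}Q(\ga')\,h(\ga')\,e^{\be^2L_n(\ga,\ga')/2}\le1
\qquad\text{for every }\ga\in T.
\]
For $R=hQ/Q(h)$, it follows that $\log R^{\otimes2}(e^{\be^2L_n/2})\le-2\log Q(h)$.
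On the other hand, $2D(Q|R)=Q(u_Q)+2\log Q(h)$. Adding these gives
$\Psi_{\be^2/2}(Q)\le Q(u_Q)=K_\be(Q)$.
\end{proof}

\begin{lemma}\label{L:transport}
Let $Q$ be the polymer measure averaged over the environment:
\[
Q(\ga)=\bE\big[P(\ga)e^{v_\ga\cdot G-|v_\ga|^2/2}/Z_P(G)\big].
\]
Then, for $0<\theta<1$,
\[
D(Q|P)+\frac{1-\theta}\theta\,K_{\sqrt\theta\be}(Q)\le F.
\]
\end{lemma}

\begin{proof}
Given $G$, sample $S$ from the polymer measure. The law $\nu_\ga$ of $G$ given
$S=\ga$ has density $P(\ga)/(Q(\ga)Z_P)$ with respect to $\mathcal N(v_\ga,I)$.
Hence
\[
\sum_\ga Q(\ga)\,D\big(\nu_\ga\,|\,\mathcal N(v_\ga,I)\big)=F-D(Q|P).
\]
Talagrand's inequality \cite{Tal} states that any law $\nu$ on $\R^N$ can be coupled
with $\mathcal N(v,I)$ at mean square distance at most $2D(\nu|\mathcal N(v,I))$.
Applying it for each $\ga$, we get a standard Gaussian vector $G'$, independent of
$S$, with
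\[
\bE|v_S+G'-G|^2\le2\big(F-D(Q|P)\big).
\]
We turn this into an entropy bound by Ornstein--Uhlenbeck smoothing, as in
\cite{BGL}. Let $G''$ be a standard Gaussian vector independent of $(S,G,G')$, and put
\[
X=\sqrt\theta\,(v_S+G')+\sqrt{1-\theta}\,G'',\qquad
X'=\sqrt\theta\,G+\sqrt{1-\theta}\,G''.
\]
The relative entropy of the law of $X$ with respect to that of $X'$ is
$K_{\sqrt\theta\be}(Q)$. Given $(S,G,G')$, both vectors are Gaussian with covariance
$(1-\theta)I$. Joint convexity of relative entropy gives
\[
K_{\sqrt\theta\be}(Q)\le\frac{\theta}{2(1-\theta)}\,\bE|v_S+G'-G|^2
\le\frac\theta{1-\theta}\big(F-D(Q|P)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gauss}]
Lemma~\ref{L:drift} with $m=P$ and Lemma~\ref{L:K} give
$F\le D(Q|P)+\Psi_{\be^2}(Q)$ for every $Q$. By \eqref{eq:var},
$F\le\Phi_n(\be^2)$. Next take $Q$ as in Lemma~\ref{L:transport}. Using
\eqref{eq:var}, Lemma~\ref{L:K} at $\sqrt\theta\be$, and $\theta/(1-\theta)\ge1$, we get
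\[
\Phi_n(\theta\be^2/2)\le D(Q|P)+K_{\sqrt\theta\be}(Q)\le\frac\theta{1-\theta}\,F.\qedhere
\]
\end{proof}

\section{Exponential moments of the overlap}\label{S:exp}

If $\EE^{\otimes2}[e^{\be^2L_\infty}\mid A\times A]<\infty$ for some event $A$ of
positive probability, then the partition function restricted to $A$ is bounded in
$L^2$, and weak disorder holds. The converse is true with half the exponent.

\begin{theorem}\label{T:half}
If $g$ is standard Gaussian and weak disorder holds at $\be$, there is an event $A$
with $\PP(A)>0$ and
\[
\sup_{\ga\in A}\ \EE\big[e^{\be^2L_\infty(\ga,S)/2}\,\one_A(S)\big]<\infty.
\]
\end{theorem}

Kahane conjectured that the existence of a Gaussian multiplicative chaos with
covariance $K$ is equivalent to the integrability of $e^{K/2}$ after an equivalent
change of reference measure (see \cite[Section 1.5]{Sha}). Sato and Tamashiro
\cite{ST} disproved sufficiency, and Shamov \cite{Sha} proved that polynomial moments
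of $K$ are necessary. Theorem~\ref{T:half} is a local form of the necessity of
Kahane's condition, for the kernels $\be^2L_\infty$.

We first prove a lower deviation estimate. The use of Ehrhard's inequality for this
purpose follows Paouris and Valettas \cite{PV}.

\begin{lemma}\label{L:ehr}
Let $U=\log Q(e^{\be H_n-n\be^2/2})$, where $Q$ is any probability measure on
$\Omega_n$. Suppose that $a\ge0$ and $\bE[e^U\one_{(U>a)}]\le1/10$. Then there is
$w\in\R$ such that $\bP(U\ge-w)\ge1/2$, and either $w<2$ or $a\ge w+\sqrt w-1$.
\end{lemma}

\begin{proof}
Let $\xi$ be standard Gaussian, with distribution function $\mathsf N$. If $U'$ is a
convex function of finitely many Gaussian variables, Ehrhard's inequality \cite{Ehr}
says that $s\mapsto\mathsf N^{-1}(\bP(U'\le s))$ is concave. Its inverse function is
convex and nondecreasing, and maps $\xi$ to a variable with the law of $U'$. Apply
this to the logarithms of the finite partial sums defining $e^U$, and pass to the
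increasing limit. We find that $U$ has the law of $\psi(\xi)$ for some convex
nondecreasing $\psi:\R\to\R$.

Put $w=-\psi(0)$, so that $\bP(U\ge-w)\ge1/2$, and suppose that $w\ge2$. Since
$\bE e^{\psi(\xi)}=1$, the function $\psi$ is not constant, so $\psi(z)=a$ for some
$z>0$. Let $s=(a+w)/z$. Then $\psi(x)\le-w$ for $x\le0$, $\psi(x)\le-w+sx$ on
$[0,z]$, and $\psi(x)\ge-w+sx>a$ for $x>z$. With $c=e^{-w+s^2/2}$, integration gives
\[
\tfrac9{10}\le\tfrac12e^{-w}+c\,\mathsf N(z-s),\qquad
c\,\big(1-\mathsf N(z-s)\big)\le\tfrac1{10}.
\]
The first inequality forces $c\ge4/5$, whence $s^2\ge2w-1\ge w$. The second then gives
$1-\mathsf N(z-s)\le1/8<1-\mathsf N(1)$, whence $z\ge s+1$. Therefore
\[
a+w=sz\ge s^2+s\ge2w-1+\sqrt w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:half}]
For an infinite path $\ga$, let $\bP_\ga$ be the law of the environment
$g^\ga(i,x)=g(i,x)+\be\one_{(\ga_i=x)}$. On the environment up to time $n$, the
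mixture $\EE\,\bP_S$ has density $Z_n$ with respect to $\bP$. With $Z^*=\sup_nZ_n$,
we thus have, for large $M$,
\[
\EE\,\bP_S(Z^*\le M)=\lim_n\bE\big[Z_n\one_{(\max_{k\le n}Z_k\le M)}\big]
=\bE\big[Z_\infty\one_{(Z^*\le M)}\big]>0.
\]
For each $\ga$, Kolmogorov's law gives $\bP_\ga(Z^*<\infty)\in\{0,1\}$. Hence we can
fix $M\ge1$ such that
\[
A=\{\ga:\ \bP_\ga(Z^*>M)\le1/10\}
\]
has positive probability.

Fix $\ga\in A$ and integers $n,k$. Let $B=A\cap\{L_n(\ga,\cdot)\ge k\}$, and suppose
that $\PP(B)>0$. Set
\[
U=\log\EE\big[e^{\be H_n-n\be^2/2}\mid B\big],\qquad a=\log\big(M/\PP(B)\big).
\]
Since $\PP(B)e^U\le Z_n$ and $B\subset A$,
\[
\bE[e^U\one_{(U>a)}]=\EE\big[\bP_S(U>a)\mid B\big]\le1/10 .
\]
Let $w$ be given by Lemma~\ref{L:ehr}. By the definition of $B$,
\[
Z_n(g^\ga)\ge e^{\be^2k}\,\PP(B)\,e^{U(g)} .
\]
The events $\{Z_n(g^\ga)\le M\}$ and $\{U\ge-w\}$ have probabilities at least $9/10$
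and $1/2$, so they intersect. It follows that $\be^2k\le a+w$.

If $w<2$, then $a\ge\be^2k-2$. Otherwise $\delta=a-w\ge\sqrt w-1>0$, so that
$\be^2k\le\delta+2w\le4(\delta+1)^2$, and
\[
2a=(a+w)+\delta\ge\be^2k+\tfrac12\be\sqrt k-1 .
\]
Combining the two cases and letting $n\to\infty$, we obtain
\[
\PP\big(S\in A,\ L_\infty(\ga,S)\ge k\big)
\le e^2M\big(e^{-\be^2k}+e^{-\be^2k/2-\be\sqrt k/4}\big).
\]
Multiply by $e^{\be^2k/2}$ and sum over $k$.
\end{proof}

\section{Capacity estimates}\label{S:cap}

Restricting \eqref{eq:Phi} to indicator functions gives
\[
\Gamma_n(t)=\inf_{\emptyset\ne A\subset\Omega_n}
\Big\{\log\frac1{\PP(A)}+\log\EE^{\otimes2}[e^{tL_n}\mid A\times A]\Big\}.
\]
Little is lost in doing so.

\begin{lemma}\label{L:sets}
We have $\Phi_n(t)\le\Gamma_n(t)\le\Phi_n(t)+3\log(2\Phi_n(t)+9)$.
\end{lemma}

\begin{proof}
Only the second inequality needs proof. Normalize $h$ so that $X=h(S)^{2/3}$ has mean
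one, and let $e^\phi$ be the numerator in \eqref{eq:Phi}. Then
$\EE X^{3/2}\le e^{\phi/2}$, so $\EE[X\one_{(X>16e^\phi)}]\le1/4$. With
$m=\sup_{s>0}s\,\PP(X>s)$,
\[
1=\int_0^\infty\PP(X>s)\,ds\le\frac14+\int_{1/4}^{16e^\phi}\frac ms\,ds+\frac14 .
\]
Hence $m\ge1/(2\phi+9)$. For $A=\{X>s\}$ we have $\one_A\le s^{-3/2}h$, and so
$\Gamma_n(t)\le\phi-3\log(s\,\PP(A))$. Optimize over $s$ and then over $h$.
\end{proof}

The exponent $2/3$ allows an explicit lower bound. For $J\subset\{1,\dots,n\}$, let
$S_J=(S_i)_{i\in J}$ and $V_J=\big(\sum_x\PP(S_J=x)^{1/2}\big)^2$, with
$V_\emptyset=1$.

\begin{proposition}\label{P:holder}
We have
\[
e^{\Phi_n(t)}\ge\sum_{J\subset\{1,\dots,n\}}\frac{(e^t-1)^{|J|}}{V_J}.
\]
If every $S_J$ is uniform on its support, then
$\Phi_n(t)=\log\EE^{\otimes2}e^{tL_n}$.
\end{proposition}

\begin{proof}
Put $h_J(x)=\EE[h(S)\one_{(S_J=x)}]$. Expanding
$e^{tL_n}=\prod_i\big(1+(e^t-1)\one_{(S^1_i=S^2_i)}\big)$ shows that the numerator in
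\eqref{eq:Phi} equals $\sum_J(e^t-1)^{|J|}\sum_xh_J(x)^2$. Two applications of
H\"older's inequality give
\[
\EE\,h(S)^{2/3}\le\sum_xh_J(x)^{2/3}\,\PP(S_J=x)^{1/3}
\le\Big(\sum_xh_J(x)^2\Big)^{1/3}V_J^{1/3}.
\]
This proves the bound. In the uniform case, $h=1$ gives equality.
\end{proof}

\begin{example}[Optimality of the Gaussian constants]\label{E:opt}
Fix $\be>0$ and let $g$ be standard Gaussian. On
$\{1,\dots,\ell\}\times\{1,\dots,M\}$, let the chain move from $(j,y)$ to $(j+1,y)$ if
$j<\ell$, and from $(\ell,y)$ to $(1,y')$ with $y'$ uniform. Start it at $(\ell,1)$.
For $n=k\ell$, Proposition~\ref{P:holder} and independence give
\[
\Phi_n(t)=k\log\Big(1+\frac{e^{t\ell}-1}M\Big),\qquad -np_n(\be)=kf .
\]
Here $f=-\bE\log Y$ and $Y=M^{-1}\sum_{y\le M}e^{\be\sqrt\ell\,\xi_y-\be^2\ell/2}$,
with independent standard Gaussians $\xi_y$.

Let $t<\be^2$. We have $f=\bE[Y-1-\log Y]$, with a nonnegative integrand. The central
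limit theorem and Fatou's lemma give
$\liminf_{M\to\infty}Mf\ge(e^{\be^2\ell}-1)/2$, which exceeds $e^{t\ell}-1$ for large
$\ell$. So $-np_n(\be)>\Phi_n(t)$ for suitable $\ell$ and $M$.

Let $t>\be^2/4$, and take $M=\lceil e^{\be^2\ell/8}\rceil$ with $\ell\to\infty$. Since
$\bE\max_y\xi_y\sim\sqrt{2\log M}$,
\[
f\le\log M+\frac{\be^2\ell}2-\be\sqrt\ell\;\bE\max_y\xi_y=\frac{\be^2\ell}8+o(\ell).
\]
But $\Phi_n(t)/k=(t-\be^2/8)\ell+O(1)$. So $\Phi_n(t)>-np_n(\be)$ for large $\ell$.
\end{example}

\begin{remark}\label{R:crit}
Let $g$ be standard Gaussian, and let $\be_c$ and $\bar\be_c$ be the thresholds for
strong and very strong disorder. Let $t_c$ be the supremum of the $t$ for which
$\EE^{\otimes2}[e^{tL_\infty}\mid A\times A]$ is finite for some $A$ of positive
probability (zero if there is none). Let
$\bar t_c=\sup\{t:\liminf\Phi_n(t)/n=0\}$. Sections~\ref{S:gauss} and~\ref{S:exp} give
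\[
t_c\le\be_c^2\le2t_c,\qquad \bar t_c\le\bar\be_c^2\le2\bar t_c .
\]
Both ends are attained. For the directed walk on a $d$-ary tree,
$t_c=\bar t_c=\log d$ by Proposition~\ref{P:holder}, while $\be_c^2=2\log d$
\cite{KP}. The lower bounds are equalities for the walks in \cite[Section 2.1]{JL}
whose critical point is positive and equal to the $L^2$ threshold.
\end{remark}

\section{Return times and the limiting free energy}\label{S:ret}

Let $\kappa=-\limsup_n n^{-1}\log\PP(\tau>n)$, so that \eqref{eq:em} means $\kappa>0$.
For centered $g$, the free energy is shown in \cite{CGHM} to exist when
$\la(\be)<\kappa$. Since then $p_n(\be)\ge-\la(\be)$, the next statement contains that
result.

\begin{proposition}\label{P:limit}
If $\limsup p_n(\be)>-\kappa$, then $p_n(\be)$ converges, and $n^{-1}\log Z_n(\be)$
tends to the same limit almost surely and in $L^1$.
\end{proposition}

\begin{proof}
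The hypothesis forces $\kappa>0$. Let $Z_m^0$ be the part of $Z_m$ coming from
$\{S_m=x_0\}$. On the semigroup $I=\{m\ge1:\PP(S_m=x_0)>0\}$, the sequence
$z_m=\bE\log Z_m^0$ is superadditive. So $z_m/m$ converges along $I$ to its supremum
$q$. The Markov property gives $np_n\ge z_m+\bE\log Z_{n-m}$. As $I$ has bounded gaps,
$\liminf p_n\ge q$.

Decomposing at the last visit to $x_0$ gives $Z_n=\sum_{m=0}^nZ_m^0Y_{m,n}$, with
$\bE Y_{m,n}=\PP(\tau>n-m)$. Fix $0<s<\kappa$ and $\varepsilon>0$. Apply
Lemma~\ref{L:conc} to the laws $\PP(\cdot\mid S_m=x_0)$, and Markov's inequality to
$Y_{m,n}$. By a union bound, with probability tending to one,
\[
Z_m^0\le e^{qm+\varepsilon n}\quad\text{and}\quad
Y_{m,n}\le e^{-s(n-m)+\varepsilon n}\qquad\text{for all }m\le n.
\]
By Lemma~\ref{L:conc} again, $\limsup p_n\le\max(q,-\kappa)$. The hypothesis now gives
$\limsup p_n\le q$.
\end{proof}

\begin{example}[The threshold $-\kappa$ cannot be lowered]
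Let $g$ be standard Gaussian. Fix $\kappa>0$ and an integer $r\ge1$, and put
$k_j=2^{2^j}$. From $x_0$, the chain picks an index $j\ge1$ with probability
proportional to $e^{-\kappa(r+1)k_j}$. It then runs through one of $2^{k_j^2}$ disjoint
corridors of $rk_j$ states, chosen uniformly. These all lead to one common corridor of
$k_j$ states, the last of which is $x_0$. This chain satisfies \eqref{eq:em}, with
exponent $\kappa$.

For $n=rk_j$, take in $\Gamma_n$ the event that the first index is $j$. This gives
$\Phi_n(t)\le\kappa(r+1)k_j+O(1)$. By Theorem~\ref{T:gauss},
$\limsup p_n(\be)\ge-\kappa(1+1/r)$ for every $\be$.

For $n=jk_j$, the paths that use an index larger than $j$ have probability smaller than
any exponential in $n$. The others fall into at most $j2^n$ classes, according to their
sequence of indices. Within a class, the position is deterministic at no fewer than
$n/(r+1)-k_j$ times. The contribution $Z'$ of a class therefore satisfies
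$\bE\sqrt{Z'}\le e^{-\be^2(n/(r+1)-k_j)/8}$. By subadditivity of the square root and
Jensen's inequality,
\[
\liminf p_n(\be)\le2\log2-\frac{\be^2}{4(r+1)}.
\]
So $p_n(\be)$ does not converge for large $\be$, although $r$ is arbitrary.
\end{example}

\begin{example}[No weaker condition on the law of $\tau$ suffices]
Take any law on $\{1,2,\dots\}$ with no exponential moment. From $x_0$, let the chain
pick $k$ with this law and run through one of $2^{k^2}$ disjoint loops of length $k$,
chosen uniformly (a single loop if $k=1$). The choice $A=\{\tau>n\}$ in $\Gamma_n$ gives
$\Phi_n(t)\le-\log\PP(\tau>n)+o(1)$, so $\liminf\Phi_n(t)/n=0$ for every $t$. By
Proposition~\ref{P:comp} and Theorem~\ref{T:gauss}, $\limsup p_n(\be)=0$ whenever
$\la(2\be)<\infty$.
\end{example}

\section{Strong disorder: proofs of Theorem~\ref{T:main} and Corollary~\ref{C:main}}
\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
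(a) Combine Proposition~\ref{P:comp} with Theorem~\ref{T:gauss} for $\theta=1/2$, and
take $t_-=b_-^2/4$ and $t_+=b_+^2$. The Gaussian statement is Theorem~\ref{T:gauss}
together with Example~\ref{E:opt}.

(b) The lower bound in (a) shows that (b2) implies (b1). Given $t>0$, we can choose $\be$
with $t_+(\be)\le t$, so the upper bound shows that (b1) implies (b2). By
Lemma~\ref{L:sets}, $\Gamma_n(t)-\Phi_n(t)=O(\log n)$. Finally, the property in (b3)
implies $\Gamma_n(t)\ge cn$, and it follows from $\Gamma_n(t)\ge2cn$. So (b2) and (b3)
are equivalent.

(c) Suppose that (c1) fails at $\be$. The sequence $\sqrt{Z_n}$ is bounded in $L^2$, so
weak disorder is equivalent to $\lim\bE\sqrt{Z_n}>0$. By Proposition~\ref{P:comp}, the
Gaussian model has weak disorder at $b_-(\be)$. By Theorem~\ref{T:half}, (c3) fails.

Suppose that (c3) fails for some $t$ and $A$, and take $h=\PP(A\mid S_1,\dots,S_n)$ in
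\eqref{eq:Phi}. The numerator is at most
$\EE^{\otimes2}[e^{tL_\infty}\one_{A\times A}]$, and $\EE h^{2/3}\ge\PP(A)$. So
$\Phi_n(t)$ is bounded, and (c2) fails.

Suppose that (c2) fails for some $t$, and choose $\be$ with $t_+(\be)\le t$. By (a),
$-\bE\log Z_n(\be)$ is bounded along a subsequence. Since $\bE\log^+Z_n\le1$, Fatou's
lemma gives $\bE\log^-Z_\infty<\infty$. So (c1) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
(i) Let $N_n$ be the number of visits to $x_0$ at times $1,\dots,n$. For small
$\delta>0$ and all large $n$,
\[
\PP(N_n<\delta n)\le e^{-sn}(\EE e^{s\tau})^{\delta n+1}\le\tfrac12e^{-\delta n}.
\]
If $\PP(A)\ge e^{-\delta n}$, it follows that $\EE[N_n\mid A]\ge\delta n/2$. By the
Cauchy--Schwarz inequality,
\[
\EE^{\otimes2}[L_n\mid A\times A]\ge\sum_{i=1}^n\PP(S_i=x_0\mid A)^2\ge\delta^2n/4 .
\]
Jensen's inequality gives (b3) with $c=\min(\delta,t\delta^2/4)$.

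(ii) Let $t=t_-(\be)$ and $w(k)=(e^t-1)/V(k)$. We show that, for $r>0$,
\begin{equation}\label{eq:rate}
\sum_{k\ge1}w(k)e^{-rk}>1\quad\Longrightarrow\quad\limsup p_n(\be)\le-r .
\end{equation}
For $J=\{j_1<\dots<j_l\}$ and $j_0=0$, the Markov property gives
$V_J\le\prod_iV(j_i-j_{i-1})$. By Proposition~\ref{P:holder}, $e^{\Phi_n(t)}\ge a_n$,
where
\[
a_0=1,\qquad a_n=1+\sum_{k=1}^nw(k)a_{n-k}.
\]
Choose $m$ with $\sum_{k\le m}w(k)e^{-rk}\ge1$. The bound $a_n\ge e^{r(n-m)}$ is trivial
for $n\le m$, and follows by induction for $n>m$. Theorem~\ref{T:main}(a) now gives
\eqref{eq:rate}. If $\sum1/V(k)=\infty$, its hypothesis holds for small $r$.

(iii) By the Cauchy--Schwarz inequality, $V(k)$ is at most the largest number of states
reachable from one point in $k$ steps. This is $O(k)$, so (ii) applies.

(iv) The degrees are bounded, so the Carne--Varopoulos bound \cite{Car} reads
$\Pi^k(x,y)\le Ce^{-d(x,y)^2/2k}$. Let $k\ge2$ and $R=\sqrt{8k\log k}$. By the
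Cauchy--Schwarz inequality, the ball $B(x,R)$ contributes $O(R)$ to
$\sum_y\Pi^k(x,y)^{1/2}$. There are $O(k^2)$ other reachable vertices, and each
contributes $O(k^{-2})$. Thus $V(k)=O(k\log k)$, and (ii) applies.

The last assertion is immediate from (c3).
\end{proof}

\begin{remark}\label{R:rates}
If $V(k)\le Ck^{d/2}$, then \eqref{eq:rate} gives, for small $\be$,
\[
\limsup p_n(\be)\le-c\,\be^{4/(2-d)}\quad(0\le d<2),\qquad
\limsup p_n(\be)\le-e^{-C'/\be^2}\quad(d=2).
\]
The volume and uniform sub-Gaussian heat kernel bounds of \cite[Section 2.1]{CSZ}, with
spectral dimension $d$, give $V(k)\le Ck^{d/2}$ by summation over spheres. We thus obtain
their estimate for $d<2$ without their covering assumption, as well as the case $d=2$.
On $\Z^2$ the order $\be^{-2}$ in the exponent is the true one \cite{BL}.
\end{remark}

\end{document}
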